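\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbf{C}}
\newcommand\RR{\mathbf{R}}
\newcommand\QQ{\mathbf{Q}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\proj{\mathbf{P}}
\newcommand\CP{\mathbf{CP}}
\newcommand\cO{\mathcal{O}}
\newcommand\Ialg{I^{\mathrm{alg}}}
\newcommand\Itop{I^{\mathrm{top}}}
\newcommand\Iev{I^{\mathrm{ev}}}
\newcommand\Herm{\mathrm{Herm}}
\newcommand\UU{\mathrm{U}}
\newcommand\SU{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
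\DeclareMathOperator{\cl}{cl}

\title[Small resolutions and the Ochanine genus]{Small resolutions of real varieties and the Ochanine genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Goresky and MacPherson asked which characteristic numbers extend to singular varieties compatibly with small resolutions. For oriented real analytic spaces, Totaro showed that at most the Ochanine elliptic genus can extend, and proposed that it does so on a large class of spaces. We show that it fails to extend already for real algebraic varieties with a single smooth singular stratum of even codimension. One such variety, of dimension $16$, has a small resolution that bounds and another with nonzero $\widehat A$-genus.

For these varieties we prove that the signature is, up to rescaling, the only genus that extends, and the only rational Pontryagin number that extends in dimensions at least $20$. For topological small resolutions the latter holds in every dimension. If strata of odd codimension are allowed, no nonzero rational Pontryagin number of positive degree extends.
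\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A resolution of singularities $\pi\colon Y\to X$ is called small if, for every $i>0$, the points of $X$ whose fiber has dimension at least $i$ form a set of codimension greater than $2i$. Goresky and MacPherson proved that the cohomology of a small resolution of a complex variety is the intersection cohomology of the variety \cite[Section~6.2]{GM2}. In particular, all small resolutions have the same signature. They asked which other characteristic numbers can be defined for singular varieties so as to agree with those of every small resolution \cite{GMproblems}.

For complex varieties the question leads to elliptic genera. Totaro proved that the rational Chern numbers unchanged by classical flops are exactly those given by the complex elliptic genus \cite{Totaro00}. Borisov and Libgober \cite{BL} and Wang \cite{Wang} then showed that this genus is invariant under $K$-equivalence. It is therefore the same for all projective small resolutions of a given variety, and the simplest pairs of small resolutions account for all the relations.

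Totaro took up the real case in \cite[Section~5]{Totaro02}. He found that the quotient of the oriented bordism ring by oriented real flops and complex flops is the image of the Ochanine genus
\[
\varphi\colon\Omega^{\mathrm{SO}}_*\longrightarrow\QQ[\delta,\varepsilon].
\]
On this evidence he proposed that $\varphi$ should be definable for a large class of compact oriented real analytic spaces, and perhaps for more general singular spaces. As far as we know, it has remained undecided whether two small resolutions of a real analytic space must have the same Ochanine genus.

We show that they need not, even when the singularities are very mild. We construct compact real algebraic varieties of dimensions $16$ and $20$ whose singular locus is a nonsingular subvariety of codimension $10$, with link $\CP^2\times S^5$. Like complex varieties, they have only strata of even codimension, so they are Witt spaces in the sense of Siegel \cite{Siegel}. Each has two small resolutions. One resolution bounds, and the Ochanine genus of the other is a nonzero multiple of
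\[
(\delta^2-\varepsilon)(\delta^2+3\varepsilon)
\quad\text{or}\quad
\delta(\delta^2-\varepsilon)(19\delta^2-3\varepsilon),
\]
according to the dimension. Together with complex flops, these two examples generate the whole kernel of the signature in rational bordism in dimensions at least $20$. In particular, the signature is the only genus, up to rescaling, that extends to such varieties (Theorem~\ref{thm:main}).

The construction rests on an inequality between two numbers: $\CP^2$ has real dimension $4$, whereas a bundle of projective planes has a characteristic class $c_3$ of degree $6$. One can change $c_3$ by regluing the bundle around a submanifold of codimension $6$ in the base. If the fibers over this submanifold are collapsed, the old and new total spaces have the same quotient, and both quotient maps are small. The Ochanine genus is multiplicative for bundles with spin fiber and compact connected structure group \cite{Ochanine,BT}. It is classical that multiplicativity fails for the fiber $\CP^2$ (see \cite[Chapter~4]{HBJ}), and we check that the failure involves $c_3$.

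Some care is needed to make both quotient maps analytic. Regluing by an arbitrary algebraic automorphism of a vector bundle introduces denominators that vary along the projective fibers, and a function on the base need not clear them. This problem disappears if the automorphism is both algebraic and unitary. We prove that a unitary automorphism can be approximated by algebraic unitary automorphisms as soon as its class in $K^1$ is algebraic. The argument is in the spirit of the approximation theorem of Bochnak and Kucharz for maps to homogeneous spaces \cite{BK}, and we give it in full.

We also treat the two neighboring forms of the question. If the resolutions are only required to be continuous, the signature is the only invariant rational Pontryagin number in every dimension (Theorem~\ref{thm:main}). If they are algebraic but strata of odd codimension are allowed, then even the signature is not invariant (Proposition~\ref{prop:odd}). For algebraic resolutions with a stratum of even codimension, our results leave one further Pontryagin number undecided in each of the dimensions $8$, $12$ and $16$. We also do not decide what happens when these resolutions are required to be spin, and we do not consider Stiefel--Whitney numbers.

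Section~\ref{sec:small} formulates the problem in terms of ideals in the bordism ring and treats strata of odd codimension. Section~\ref{sec:unitary} proves the approximation theorem for unitary automorphisms. Section~\ref{sec:regluing} constructs the singular spaces and their resolutions. Section~\ref{sec:genus} computes their genera and proves the main theorem.

\section{Small resolutions and bordism}\label{sec:small}
By a \emph{variety} we mean a real algebraic variety in the sense of \cite[Section~3.2]{BCR}. It is separated and covered by finitely many real algebraic sets, but it need not be affine. Every variety is a real analytic space, and regular maps are analytic, so our examples apply to the analytic form of the problem. Dimensions are real dimensions, and topological terms refer to the Euclidean topology unless stated otherwise. In this section we attach to each class of small resolutions an ideal in
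\[
\Omega=\Omega^{\mathrm{SO}}_*\otimes\QQ=\QQ[\CP^2,\CP^4,\dots].
\]
Recall that the linear forms on $\Omega_n$ are the rational Pontryagin numbers in dimension $n$ \cite{Thom}.

\subsection{Three ideals}
\begin{definition}[small resolution]
Let $X$ be a compact variety of dimension $n$. Let $S\subset X$ be Zariski closed of dimension at most $n-2$, and suppose that $X-S$ is nonsingular, of pure dimension $n$, and oriented. A \emph{resolution} of $(X,S)$ is a regular map $\pi\colon Y\to X$ from a compact nonsingular oriented variety such that $\pi^{-1}(X-S)$ is dense and maps to $X-S$ by an orientation-preserving biregular isomorphism. It is \emph{small} if
\[
\dim\{x\in X:\dim\pi^{-1}(x)\ge i\}<n-2i\quad\text{for all }i>0,
\]
where the empty set has dimension $-\infty$.
\end{definition}

As usual in real geometry, a resolution need not be surjective. The next condition is much more restrictive, and it includes surjectivity.

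\begin{definition}[even collapse]
Let $X$ be a compact oriented topological pseudomanifold with two strata $X-S$ and $S$, where $S$ is a closed manifold of even codimension $c$. A continuous map $\pi\colon Y\to X$ from a closed oriented smooth manifold is an \emph{even collapse} if
\begin{enumerate}
\item over $X-S$ it is an orientation-preserving homeomorphism;
\item over $S$ it is a fiber bundle whose fibers are nonempty finite complexes of dimension less than $c/2$.
\end{enumerate}
A small resolution is \emph{even} if its underlying continuous map is an even collapse.
\end{definition}

Let $\Ialg\subset\Omega$ be the span of the differences $[Y_1]-[Y_2]$, where $Y_1$ and $Y_2$ are small resolutions of the same pair $(X,S)$. Define $\Itop$ in the same way using even collapses, and $\Iev$ using even small resolutions. All three classes of maps are preserved by products with $\CP^{2m}$. We therefore obtain homogeneous ideals with
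\[
\Iev\subset\Ialg\cap\Itop.
\]
A Pontryagin number can be extended compatibly with one of these classes of maps only if it vanishes on the corresponding ideal.

\begin{lemma}[Goresky--MacPherson]\label{lem:signature}
The signature vanishes on $\Itop$.
\end{lemma}
\begin{proof}
Let $\pi\colon Y\to X$ be an even collapse. The complex $R\pi_*\QQ$ is the constant sheaf on $X-S$. Along $S$, its cohomology sheaves are locally constant and vanish in degrees at least $c/2$. It is Verdier self-dual up to shift because $Y$ is a closed oriented manifold. Hence it satisfies the axioms for the intersection complex of middle perversity, as in \cite[Sections~3.3 and~6.2]{GM2}. A self-duality of the intersection complex is determined by its restriction to $X-S$, that is, by the orientation. Thus $\sign(Y)$ is the intersection homology signature of $X$.
\end{proof}

\subsection{Complex flops}
The Ochanine genus \cite{Ochanine} is the graded ring homomorphism
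\[
\varphi\colon\Omega\to\QQ[\delta,\varepsilon],\qquad |\delta|=4,\quad|\varepsilon|=8,
\]
with characteristic series $t/f(t)$, where $f(t)=t+\cdots$ is the odd power series satisfying
\begin{equation}\label{eq:ode}
(f')^2=1-2\delta f^2+\varepsilon f^4.
\end{equation}
It is surjective. It specializes to the signature at $(\delta,\varepsilon)=(1,1)$ and to the $\widehat A$-genus at $(-1/8,0)$. We write
\[
\gamma=\delta^2-\varepsilon.
\]
A homogeneous element of $\Omega$ has signature zero exactly when its Ochanine genus is divisible by $\gamma$.

\begin{lemma}[Totaro]\label{lem:flops}
The kernel of $\varphi$ is contained in $\Iev$.
\end{lemma}
\begin{proof}
A classical flop consists of the two small resolutions of a complex projective variety that is locally, along its singular locus, the product of a threefold node with a smooth variety. Viewed as maps of real varieties, these are even small resolutions with $c=6$ and fiber $S^2$. By \cite[Theorem~4.1]{Totaro00}, their differences span the kernel of the complex elliptic genus. This genus is a graded surjection
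\[
\Omega^{\UU}_*\otimes\QQ\to\QQ[x_1,x_2,x_3,x_4],\qquad|x_i|=2i,
\]
and the Ochanine genus of stably complex manifolds factors through it.

The forgetful map $\Omega^{\UU}_*\otimes\QQ\to\Omega$ is onto. Classical flops therefore span an ideal $J\subset\Iev\cap\ker\varphi$ such that $\Omega/J$ is a graded quotient of $\QQ[x_1,\dots,x_4]$. For degree reasons, $\Omega/J$ is generated by $x_2$ and $x_4$. Since it surjects onto $\QQ[\delta,\varepsilon]$, we have $J=\ker\varphi$.
\end{proof}

\subsection{Strata of odd codimension}
Without a restriction on the strata, the problem has a short answer.

\begin{proposition}\label{prop:odd}
The ideal $\Ialg$ contains $\Omega_n$ for every $n>0$.
\end{proposition}
\begin{proof}
Let $r\ge2$, and let $\Herm_{r-1}$ be the space of Hermitian matrices of size $r-1$. Consider the real projective space with homogeneous coordinates
\[
[a:b:u:v:T],\qquad a,b\in\RR,\quad u\in\CC^{r-1},\quad v\in\CC,\quad T\in\Herm_{r-1}.
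\]
Let $X$ be the subvariety defined by
\[
ab=|v|^2,\qquad aT=uu^*,\qquad \rank T\le1,
\]
and let $S=X\cap\{a=0\}$. The coordinates $(u/a,v/a)$ identify $X-S$ with $\CC^r$, which we give its complex orientation. On $S$ we have $u=0$ and $v=0$. The Hermitian matrices of rank at most one form a set of dimension $2r-3$, so $\dim S=2r-3$.

For $t,w\in\CC$ and $z\in\CC^{r-1}$, put
\[
\pi\colon\CP^r\to X,\qquad [t:z:w]\mapsto[\,|t|^2:|w|^2:\bar tz:\bar tw:zz^*\,].
\]
This map is regular and is the identity of $\CC^r$ over $X-S$. Its nonempty fibers over $S$ are points or circles. Since $S$ has codimension $3$, it is a small resolution.

The involution $\iota$ of $X$ that replaces $v$ by $\bar v$ reverses the orientation of $X-S$. Hence $\iota\pi$ is a small resolution whose source is $\CP^r$ with the opposite orientation. It follows that $2[\CP^r]\in\Ialg$. These classes, for even $r$, generate the ideal of elements of positive degree.
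\end{proof}

In this example the link at a general point of $\pi(\CP^r)\cap S$ is a two-dimensional torus, so the Witt condition fails. The rest of the paper concerns even collapses, for which intersection homology satisfies Poincar\'e duality.

\section{Regular unitary automorphisms}\label{sec:unitary}
In this section $Z$ is a compact algebraic subset of a Euclidean space. A complex matrix-valued function on $Z$ is \emph{regular} if the real and imaginary parts of its entries are regular. A \emph{regular bundle} on $Z$ is the image $E\subset Z\times\CC^N$ of a regular function $P$ with $P=P^*=P^2$, equipped with the induced Hermitian metric. Regular bundles are closed under direct sums, tensor products and orthogonal complements.

We identify a unitary automorphism of $E$ with its extension to $Z\times\CC^N$ by the identity of $E^\perp$. It is called regular if this extension is regular. Our aim is to approximate continuous unitary automorphisms by regular ones. Polar decomposition is not available for this purpose, because it involves square roots.

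\subsection{Approximation}
\begin{lemma}\label{lem:cayley}
Let $E$ be a regular bundle. A continuous unitary automorphism of $E$ that is homotopic to the identity is a uniform limit of regular unitary automorphisms.
\end{lemma}
\begin{proof}
Subdividing a homotopy writes the automorphism as a product of automorphisms $g$ with $\|g-1\|<1$, and it suffices to approximate each factor. The matrix $\xi=(g-1)(g+1)^{-1}$ is skew-Hermitian, and
\[
\xi=P\xi P,\qquad g=(1+\xi)(1-\xi)^{-1}.
\]
By the Weierstrass theorem, $\xi$ is a uniform limit of skew-Hermitian polynomial matrices $\xi_j$. The matrices $1-P\xi_jP$ are invertible at every point of $Z$. Hence $(1+P\xi_jP)(1-P\xi_jP)^{-1}$ are regular unitary automorphisms of $E$, and they converge to $g$.
\end{proof}

An \emph{orthonormal $r$-frame} in $E$ is an $N\times r$ matrix-valued function $e$ with $Pe=e$ and $e^*e=1$.

\begin{lemma}\label{lem:rotation}
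Let $e$ and $e'$ be regular orthonormal $r$-frames in $E$ with $\|e-e'\|<2$. There is a regular unitary automorphism $R(e,e')$ of $E$ taking $e'$ to $e$. For fixed $e$, it tends uniformly to the identity as $e'$ tends uniformly to $e$.
\end{lemma}
\begin{proof}
Put $m=e+e'$ and $K=m^*e'=2+e^*(e'-e)$. Then $K$ is invertible everywhere and $m^*m=K+K^*$. The regular matrix $H=1-mK^{-1}m^*$ satisfies
\[
H^*H=1-m\bigl(K^{-1}+(K^*)^{-1}-(K^*)^{-1}(K+K^*)K^{-1}\bigr)m^*=1.
\]
It is the identity on $E^\perp$, and $He'=e'-m=-e$. Take $R(e,e')=(1-2ee^*)H$. This expression is continuous in $e'$ and equals $1$ when $e'=e$.
\end{proof}

A unitary automorphism of $E$ is in particular a map $Z\to\UU(N)$, and so it has a class in $K^1(Z)$. We call a class in $K^1(Z)$ \emph{regular} if it is represented by a regular map $Z\to\UU(r)$ for some $r$. Taking direct sums and adjoints shows that the regular classes form a subgroup.

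\begin{theorem}\label{thm:approximation}
Let $g$ be a continuous unitary automorphism of a regular bundle $E$. If the class of $g$ in $K^1(Z)$ is regular, then $g$ is a uniform limit of regular unitary automorphisms of $E$.
\end{theorem}
\begin{proof}
By hypothesis, for some large $r_0$ there is a regular map $b_0\colon Z\to\UU(r_0)$ such that $g\oplus1\oplus1$ and $1\oplus1\oplus b_0$ are homotopic unitary automorphisms of $E\oplus E^\perp\oplus\CC^{r_0}$. Add one more copy of $E$, with the identity automorphism, and identify $E^\perp\oplus E$ with $\CC^N$. With $r=N+r_0$, we obtain a regular map $b\colon Z\to\UU(r)$ such that $g\oplus1$ and $1\oplus b$ are homotopic on $E\oplus\CC^r$.

Apply Lemma~\ref{lem:cayley} to $(g\oplus1)(1\oplus b)^{-1}$, and multiply the approximations by $1\oplus b$. This gives regular unitary automorphisms $G_j$ of $E\oplus\CC^r$ converging to $g\oplus1$. Let $e$ be the standard frame of the summand $\CC^r$. Then $G_je\to e$, so Lemma~\ref{lem:rotation} applies for large $j$. The automorphism $R(e,G_je)G_j$ is regular and unitary, and it fixes $\CC^r$ pointwise. It is therefore of the form $g_j\oplus1$, and $g_j\to g$.
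\end{proof}

\subsection{Products of spheres}
We regard spheres as the usual quadrics in Euclidean space.

\begin{corollary}\label{cor:spheres}
Let $A$ be a product of spheres of positive even dimensions.
\begin{enumerate}
\item Every complex vector bundle on $A$ is isomorphic to a regular bundle.
\item If $E$ is a regular bundle on $A\times S^5$, every continuous unitary automorphism of $E$ is homotopic to a regular one.
\end{enumerate}
\end{corollary}
\begin{proof}
We use the description of the $K$-theory of spheres by Clifford modules \cite{ABS}. The group $K^0(S^{2j})$ is generated by the trivial line and the image of $(1+\cl(x))/2$, where the Clifford multiplication $\cl(x)$ is a Hermitian involution depending linearly on $x\in S^{2j}$. The group $K^1(S^5)$ is generated by the Clifford multiplication $b\colon S^5\to\UU(4)$ between the half-spin representations, which is also linear.

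By the K\"unneth formula, $K^0(A)$ is generated by regular bundles. Let $V$ be a bundle on $A$. Using orthogonal complements, we find a regular bundle $F$, with projector $P_F$, and an isomorphism $V\oplus\CC^r\cong F$. Approximate the resulting $r$ sections of $F$ by polynomial maps and apply $P_F$. This gives a regular matrix $m$ whose columns are independent sections of $F$. If the approximation is close enough, their orthogonal complement in $F$ is isomorphic to $V$. Its projector $P_F-m(m^*m)^{-1}m^*$ is regular, which proves (1).

Again by the K\"unneth formula, $K^1(A\times S^5)$ is generated by the products $[F]\cdot[b]$ with $F$ a regular bundle on $A$. Such a product is represented by the regular unitary matrix
\[
P_F\otimes b+(1-P_F)\otimes1.
\]
Thus every class in $K^1(A\times S^5)$ is regular. Since nearby unitary automorphisms are homotopic, (2) follows from Theorem~\ref{thm:approximation}.
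\end{proof}

\section{Regluing bundles of projective planes}\label{sec:regluing}
We now construct the singular spaces. In each example, one of the two manifolds bounds and the other is the bundle $\proj(V)$ of lines in a complex vector bundle $V$ of rank $3$. For $k\in\{0,1\}$, we use the bases
\[
A_0=S^6,\qquad A_1=S^4\times S^6,\qquad W_k=A_k\times S^6.
\]
Every complex vector bundle on $W_k$ satisfies $c_1=0$ and $c_2^2=0$, because $H^2(W_k;\ZZ)=0$ and all classes in $H^4(W_k;\ZZ)$ have square zero.

\subsection{The clutching function}
\begin{lemma}\label{lem:bundle}
There is a complex vector bundle $V$ of rank $3$ on $W_k$ with
\begin{equation}\label{eq:chern}
\langle c_2(V)^kc_3(V)^2,[W_k]\rangle\ne0.
\end{equation}
\end{lemma}
\begin{proof}
The classes $c_2$ and $c_3$ define a rational equivalence from $B\SU(3)$ to $K(\QQ,4)\times K(\QQ,6)$. Hence there are $\SU(3)$-bundles on $S^4$ with $c_2\ne0$ and on $S^6$ with $c_3\ne0$. Moreover, the homotopy groups of $B\SU(3)$ in odd degrees are finite \cite{Serre}.

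Give each sphere a cell structure with two cells, and give $W_k$ the product structure. All cells have even dimension, and the $6$-skeleton is the wedge of the factors. Map this skeleton to $B\SU(3)$ using the bundles just chosen. The obstruction to extending a map over the next skeleton is a cellular cochain with values in a finite group, say of order $d$. The product of based self-maps of degree $d$ of the factors multiplies each positive-dimensional cell by a positive power of $d$. Precomposition with this product therefore kills the obstruction.

After finitely many steps we obtain a bundle $V$ on $W_k$. The class $c_3(V)$ is nonzero on both factors $S^6$, and $c_2(V)$ is nonzero on the factor $S^4$ when $k=1$. This implies \eqref{eq:chern}.
\end{proof}

Write $\RR^6_\times=\RR^6-\{0\}$. By stereographic projection, the variety $S^6$ is obtained by gluing two copies of $\RR^6$ along the involution $j(x)=x/|x|^2$ of $\RR^6_\times$.

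\begin{lemma}\label{lem:clutching}
There exist a regular bundle $E\subset A_k\times\CC^N$ of rank $3$ and a regular map
\[
G\colon A_k\times\RR^6_\times\to\UU(N),\qquad G(a,x)E_a=E_a,
\]
with the following property. The bundle on $W_k$ obtained by gluing two copies of $E\times\RR^6$ along $(a,v,x)\mapsto(a,G(a,x)v,j(x))$ satisfies \eqref{eq:chern}.
\end{lemma}
\begin{proof}
Take $V$ as in Lemma~\ref{lem:bundle}. By Corollary~\ref{cor:spheres}(1), its restriction to $A_k\times\{\mathrm{pt}\}$ is isomorphic to a regular bundle $E$. Over each hemisphere of the last factor, $V$ is isomorphic to the pullback of $E$. Thus $V$ is described by a clutching function $g$, which is a unitary automorphism of the pullback of $E$ to $A_k\times S^5$. By Corollary~\ref{cor:spheres}(2), we may take $g$ to be regular.

Radial projection onto $S^5$ is not regular, so we use another map. Fix a unit vector $e\in\RR^6$ and define
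\[
q\colon\RR^6_\times\to S^5,\qquad q(x)=\frac{2\langle x,e\rangle}{|x|^2}\,x-e.
\]
This map is regular. A general point has two preimages in $S^5$. They are antipodal, and the antipodal map of $S^5$ preserves orientation, so $q|_{S^5}$ has degree $2$.

Put $G(a,x)=g(a,q(x))$. The bundle glued by $G$ is the pullback of $V$ under the product of the identity of $A_k$ with the suspension of $q|_{S^5}$. This self-map of $W_k$ has degree $2$, so \eqref{eq:chern} continues to hold.
\end{proof}

\subsection{The singular variety}
\begin{theorem}\label{thm:construction}
For $k\in\{0,1\}$, there is a compact variety $X$ of dimension $16+4k$, with singular stratum $S\cong A_k$ and link $\CP^2\times S^5$, that has two even small resolutions
\[
Y_1\xrightarrow{\ \pi_1\ }X\xleftarrow{\ \pi_2\ }Y_2.
\]
The manifold $Y_1$ is an oriented boundary, and $Y_2$ is diffeomorphic to $\proj(V)$ for a bundle $V$ of rank $3$ on $W_k$ satisfying \eqref{eq:chern}.
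\end{theorem}
\begin{proof}
Write $A=A_k$. Take $E$ and $G$ as in Lemma~\ref{lem:clutching}, and let $P$ be the projector of $E$. Identifying a line with the orthogonal projection onto it, we realize $\proj(E)$ as the algebraic set
\[
M=\{(a,Q)\in A\times\Herm_N: Q^2=Q,\ \tr Q=1,\ P(a)Q=Q\}.
\]
It is compact. It is also nonsingular, being a product with $\CP^2$ Zariski locally over $A$. Since $G$ is regular and unitary, the formula
\[
\Theta(a,Q,x)=\bigl(a,G(a,x)\,Q\,G(a,x)^*,x\bigr)
\]
defines a biregular automorphism of $M\times\RR^6_\times$.

Let $U_0$ and $U_\infty$ be two copies of $M\times\RR^6$. Define $Y_1$ by gluing $U_0$ to $U_\infty$ along $1\times j$, and define $Y_2$ by gluing along $(1\times j)\circ\Theta$. Then $Y_1=M\times S^6$ bounds, and $Y_2$ is the projectivization of the bundle in Lemma~\ref{lem:clutching}.

Next we construct $X$. The entries of $G$ have a common real polynomial denominator $d$ with no zero on $A\times\RR^6_\times$ \cite[Section~3.2]{BCR}. Put $h=d^2|x|^2$. The zero set of $h$ in $A\times\RR^6$ is exactly $A\times\{0\}$, and $hG$ is polynomial. Define
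\[
X_0=\{(a,T,x)\in A\times\Herm_N\times\RR^6: T^2=h^3T,\ \tr T=h^3,\ P(a)T=T\}.
\]
A Hermitian matrix of square zero is zero. Hence $S=X_0\cap\{x=0\}$ is a copy of $A$. The regular map
\[
\rho_1\colon U_0\to X_0,\qquad(a,Q,x)\mapsto(a,h^3Q,x)
\]
is biregular over $X_0-S$, with inverse given by $Q=T/h^3$. Over $S$ it is the projection $M\to A$. The composite $\rho_1\circ\Theta$ extends to the regular map
\[
\rho_2\colon U_0\to X_0,\qquad(a,Q,x)\mapsto\bigl(a,\,h\cdot(hG)Q(hG)^*,\,x\bigr).
\]
This map is again biregular over $X_0-S$ and equal to the projection $M\to A$ over $S$.

Glue $X_0$ to $U_\infty$ along $(1\times j)\circ\rho_1^{-1}$, and call the result $X$. Each of $Y_1$, $Y_2$ and $X$ maps to $S^6$ in such a way that the inverse images of the two charts are affine. These maps are proper for the Euclidean topology. The three glued spaces are therefore separated and compact. Define $\pi_i$ to be $\rho_i$ on $U_0$ and the identity on $U_\infty$. The relation $\rho_2=\rho_1\circ\Theta$ shows that these definitions respect the gluings. Both maps are biregular over $X-S=U_\infty$. The manifolds $Y_1$ and $Y_2$ are simply connected and $U_\infty$ is connected, so an orientation of $U_\infty$ extends to both.

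Finally, $\pi_1$ is a continuous surjection of compact Hausdorff spaces. It therefore identifies $X$ with the quotient of $M\times S^6$ in which each fiber of $M\times\{0\}\to A$ is collapsed to a point. A neighborhood of $S$ is thus a fiber bundle over $A$ with fiber
\[
(\CP^2\times\RR^6)/(\CP^2\times\{0\}),
\]
the open cone on $\CP^2\times S^5$. So $X$ is a pseudomanifold with two strata, and $S$ has codimension $10$. Over $S$, both maps are bundles with fiber $\CP^2$, of dimension $4<10/2$. Hence both are even small resolutions.
\end{proof}

\subsection{A collapse in dimension eight}
If the maps are only required to be continuous, Morse theory gives a smaller example.

\begin{proposition}\label{prop:eight}
There is a complex line bundle $L$ on $S^2\times S^2$ with $c_1(L)^2\ne0$ such that $[\proj(\CC^2\oplus L)]\in\Itop$.
\end{proposition}
\begin{proof}
Let $F$ be the toric manifold with moment polytope
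\[
\{(x,y,z)\in\RR^3: x\ge0,\ y\ge0,\ 0\le z\le1,\ x+y\le1+z\}.
\]
It is the projectivization of $\cO\oplus\cO\oplus\cO(\pm1)$ over $\CP^1$, where the sign depends on conventions. The component $\mu=2x+4y+z$ of the moment map is a torus-invariant Morse function. Its critical points correspond to the vertices, and the index at a vertex is twice the number of descending edges:
\[
\begin{array}{c|cccccc}
\text{vertex}&(0,0,0)&(0,0,1)&(1,0,0)&(0,1,0)&(2,0,1)&(0,2,1)\\ \hline
\mu&0&1&2&4&5&9\\
\text{index}&0&2&2&4&4&6
\end{array}
\]
Put $N_-=\{\mu\le3\}$, $N_+=\{\mu\ge3\}$ and $\Lambda=\mu^{-1}(3)$. Use the gradient flow of an invariant K\"ahler metric. Let $K_-$ be the union of the descending manifolds of the critical points in $N_-$, and let $K_+$ be the union of the ascending manifolds of those in $N_+$. Each is a wedge of two invariant $2$-spheres. The flow identifies $N_\pm-K_\pm$ equivariantly with $\Lambda\times[0,\infty)$. Passing to one-point compactifications, we see that both $N_+/K_+$ and $N_-/K_-$ are equivariantly homeomorphic to the cone $C\Lambda$, relative to $\Lambda$.

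We obtain equivariant maps
\[
F=N_-\cup_\Lambda N_+\longrightarrow N_-\cup_\Lambda C\Lambda\longleftarrow N_-\cup_\Lambda N_-.
\]
They are homeomorphisms away from the cone point, over which the fibers are $K_+$ and $K_-$. Restrict the action to the circle that scales the summand $\cO(\pm1)$, and form the bundles associated with the Hopf bundle $S^3\to S^2$. This gives two even collapses onto a space with singular stratum $S^2$ of codimension $6$. The source on the right is a double, so it bounds. The source on the left is $\proj(\CC^2\oplus L)$, where $L$ has degree $\pm1$ on each factor of $S^2\times S^2$.
\end{proof}

\section{The Ochanine genus}\label{sec:genus}
It remains to evaluate $\varphi$ on the projective bundles of Section~\ref{sec:regluing}. The answer is given by three coefficients of a universal power series, which we determine from the two degenerations of the elliptic function $f$.

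\subsection{Integration along the fiber}
Let $V$ be a complex vector bundle of rank $3$ on a closed oriented stably parallelizable manifold $W$, with Chern roots $x_1,x_2,x_3$. The tangent bundle of $\proj(V)$ is stably isomorphic to $V\otimes\cO(1)$. The Borel--Hirzebruch formula for integration along the fiber (see \cite[Chapter~4]{HBJ}) gives
\begin{equation}\label{eq:fiber}
\varphi(\proj(V))=\langle\Phi,[W]\rangle,\qquad
\Phi=\sum_{i=1}^3\prod_{j\ne i}\frac1{f(x_j-x_i)}.
\end{equation}
Put $t_1=x_1-x_2$, $t_2=x_2-x_3$ and $t_3=x_3-x_1$. Then $t_1+t_2+t_3=0$, and since $f$ is odd,
\begin{equation}\label{eq:Phi}
\Phi=-\sum_{i<j}\frac1{f(t_i)f(t_j)}=-\frac{f(t_1)+f(t_2)+f(t_3)}{f(t_1)f(t_2)f(t_3)}.
\end{equation}
This is an even symmetric power series in the $t_i$, and hence a power series in
\[
s=-(t_1t_2+t_2t_3+t_3t_1),\qquad\tau=(t_1t_2t_3)^2.
\]
The coefficient of $s^i\tau^j$ is a homogeneous element of $\QQ[\delta,\varepsilon]$ of degree $4(1+i+3j)$. In terms of Chern classes,
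\begin{equation}\label{eq:stau}
s=c_1^2-3c_2,\qquad\text{and}\qquad\tau=-4c_2^3-27c_3^2\quad\text{if }c_1=0.
\end{equation}

\begin{proposition}\label{prop:series}
Modulo $(s^2,\tau^2)$, we have
\[
\Phi\equiv\delta+\gamma\left(\frac s2+\frac{\delta^2+3\varepsilon}{120}\,\tau+\frac{\delta(19\delta^2-3\varepsilon)}{2520}\,s\tau\right).
\]
\end{proposition}
\begin{proof}
Put $C=\prod_i\cosh t_i$. Since the $t_i$ sum to zero,
\begin{equation}\label{eq:trig}
\begin{gathered}
\sum_i\tanh t_i=-\prod_i\tanh t_i,\qquad
\sum_i\sinh2t_i=4\prod_i\sinh t_i,\\
4C=1+\sum_i\cosh2t_i.
\end{gathered}
\end{equation}
At $(\delta,\varepsilon)=(1,1)$ we have $f(t)=\tanh t$, so $\Phi=1$. By homogeneity, every coefficient of $\Phi-\delta$ is divisible by $\gamma$. Write $\Phi=\delta+\gamma\Psi$. Then
\[
\Psi\equiv\alpha_0s+\alpha_1\tau+\delta\alpha_2s\tau\pmod{(s^2,\tau^2)},
\]
where $\alpha_0\in\QQ$, and $\alpha_1,\alpha_2$ are linear combinations of $\delta^2$ and $\varepsilon$. It suffices to find $\Psi$ at the two points $(\delta,\varepsilon)=(-2,0)$ and $(1,1)$.

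At $(-2,0)$ we have $f(t)=\frac12\sinh2t$ and $\gamma=4$. Equations \eqref{eq:Phi} and \eqref{eq:trig} give $\Phi=-2/C$, so
\begin{equation}\label{eq:cusp1}
\Psi|_{(-2,0)}=\tfrac12(1-C^{-1}).
\end{equation}

At $(1,1)$ the element $\gamma$ vanishes, and we work to first order. Over $\QQ[\eta]/(\eta^2)$, take $\delta=1+6\eta$ and $\varepsilon=1-4\eta$, so that $\gamma=16\eta$. For $g=1/f$, equation \eqref{eq:ode} reads $(g')^2=g^4-2\delta g^2+\varepsilon$. Its odd solution with leading term $1/t$ is
\[
g(t)=\coth t+\eta\sinh2t.
\]
Indeed, with $y=\coth t$, both sides of the equation equal $(y^2-1)^2-4\eta(y^2+1)$. For $\{i,j,l\}=\{1,2,3\}$ we have $\coth t_j+\coth t_l=-\sinh t_i/(\sinh t_j\sinh t_l)$. Using \eqref{eq:trig} for both $(t_i)$ and $(2t_i)$, we obtain
\begin{align*}
\Phi&=1+\eta\,\frac{\sum_i\sinh2t_i\,\sinh^2t_i}{\prod_i\sinh t_i}\\
&=1+\eta\,\frac{\sum_i\bigl(\frac14\sinh4t_i-\frac12\sinh2t_i\bigr)}{\prod_i\sinh t_i}
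=1+\eta(8C-2).
\end{align*}
Thus $\Phi-\delta=8\eta(C-1)$, and
\begin{equation}\label{eq:cusp2}
\Psi|_{(1,1)}=\tfrac12(C-1).
\end{equation}

By Newton's identities, the power sums $p_m=\sum_it_i^m$ satisfy
\[
p_2=2s,\qquad p_4=2s^2,\qquad p_6=2s^3+3\tau,\qquad p_8=2s^4+8s\tau.
\]
The last identity in \eqref{eq:trig} gives $C=1+p_2/2+p_4/6+p_6/45+p_8/630+\cdots$. Therefore, modulo $(s^2,\tau^2)$,
\[
C-1\equiv s+\frac\tau{15}+\frac{4s\tau}{315},\qquad
1-C^{-1}\equiv s+\frac\tau{15}-\frac{38s\tau}{315}.
\]
Comparing with \eqref{eq:cusp1} and \eqref{eq:cusp2}, we find $\alpha_0=1/2$ and
\[
\alpha_1(-2,0)=\alpha_1(1,1)=\frac1{30},\qquad
\alpha_2(-2,0)=\frac{19}{630},\qquad\alpha_2(1,1)=\frac2{315}.
\]
Hence $\alpha_1=(\delta^2+3\varepsilon)/120$ and $\alpha_2=(19\delta^2-3\varepsilon)/2520$.
\end{proof}

\subsection{Invariant Pontryagin numbers}
\begin{corollary}\label{cor:genera}
In Theorem~\ref{thm:construction} we have $\varphi(Y_1)=0$, while $\varphi(Y_2)$ is a nonzero rational multiple of
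\[
\gamma(\delta^2+3\varepsilon)\quad\text{if }k=0,\qquad
\gamma\delta(19\delta^2-3\varepsilon)\quad\text{if }k=1.
\]
In both cases $\widehat A(Y_1)=0$ and $\widehat A(Y_2)\ne0$.
\end{corollary}
\begin{proof}
The manifold $Y_1$ bounds. For $Y_2$, apply \eqref{eq:fiber} on $W_k$, which is stably parallelizable. There $c_1=0$ and $c_2^2=0$, so \eqref{eq:stau} gives $s=-3c_2$ and $\tau=-27c_3^2$. In particular $s^2=\tau^2=0$. The only monomial that contributes in the top degree is $s^k\tau$, and its value on $[W_k]$ is nonzero by \eqref{eq:chern}. Proposition~\ref{prop:series} gives its coefficient. Neither of the two polynomials vanishes at $(\delta,\varepsilon)=(-1/8,0)$.
\end{proof}

Thus neither the Ochanine genus nor the $\widehat A$-genus can be extended compatibly with small resolutions to any class of spaces that contains one of these varieties. We can now determine what does extend.

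\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(1)]
\item Let $n\ge20$. A rational Pontryagin number in dimension $n$ takes the same value on any two even small resolutions of the same real algebraic variety if and only if it is a multiple of the signature.
\item Let $\psi$ be a ring homomorphism from $\Omega$ to a field. Then $\psi$ takes the same value on any two even small resolutions of the same real algebraic variety if and only if there is a scalar $\lambda$ with $\psi(Y)=\lambda^m\sign(Y)$ for all closed oriented manifolds $Y$ of dimension $4m$.
\item In every dimension, a rational Pontryagin number takes the same value on the sources of any two even collapses onto the same space if and only if it is a multiple of the signature.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:signature} and~\ref{lem:flops},
\[
\ker\varphi\subset\Iev\subset\Itop\subset\varphi^{-1}\bigl((\gamma)\bigr).
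\]
In each degree, the ideal on the right is the kernel of the signature. This proves the ``if'' assertions, and it reduces the others to statements about ideals of $\QQ[\delta,\varepsilon]$.

By Corollary~\ref{cor:genera}, the ideal $\varphi(\Iev)$ contains $\gamma(\delta^2+3\varepsilon)$ and
\[
\gamma\delta(19\delta^2-3\varepsilon)+\delta\cdot\gamma(\delta^2+3\varepsilon)=20\gamma\delta^3.
\]
The quotient
\[
\QQ[\delta,\varepsilon]/(\delta^2+3\varepsilon,\ \delta^3)\cong\QQ[\delta]/(\delta^3)
\]
vanishes in degrees at least $12$. Since $|\gamma|=8$, the ideal $\varphi(\Iev)$ agrees with $(\gamma)$ in degrees at least $20$. This proves (1).

A ring homomorphism $\psi$ that vanishes on $\Iev$ factors through $\varphi$ and kills $\gamma^3$, which has degree $24$. If its target is a field, it kills $\gamma$. For a manifold $Y$ of dimension $4m$ we have $\varphi(Y)\equiv\sign(Y)\,\delta^m$ modulo $\gamma$. Hence (2) holds with $\lambda=\psi(\CP^2)$.

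Finally, for the bundle $\CC^2\oplus L$ of Proposition~\ref{prop:eight}, we have $s=c_1(L)^2\ne0$. By \eqref{eq:fiber} and Proposition~\ref{prop:series}, the Ochanine genus of $\proj(\CC^2\oplus L)$ is a nonzero multiple of $\gamma$. Therefore $\varphi(\Itop)=(\gamma)$, which proves (3).
\end{proof}

\begin{remark}
The proof shows that $\Itop/\Iev$ is spanned by three classes, with Ochanine genera $\gamma$, $\gamma\delta$ and $\gamma\delta^2$. They account for the undecided numbers in dimensions $8$, $12$ and $16$. All three would vanish if some $8$-dimensional variety had two even small resolutions with different $\widehat A$-genera.
\end{remark}

\end{document}
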